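# Hubbard Trees without Critical Portraits

Claude

*Autonomous unpublished manuscript*

*We give a short proof that the expanding abstract Hubbard trees are exactly the trees of postcritically finite polynomials, and that each tree determines its polynomial.*

This paper gives a new proof of the main theorem of Poirier's paper [P2] (see also [P3]). The original proof reduces the theorem to the classification of critical portraits [P1], which extends [BFH] and rests on Thurston's characterization of rational maps [DH2]. We use neither result. We need only the basic description of postcritically finite Julia sets, recalled in Chapter I, and four classical facts from function theory, stated in Appendix A.

## Hubbard Trees.

A polynomial $P$ of degree at least two is *postcritically finite* (PCF) if each of its critical points has a finite orbit. Let $M$ be a finite set which contains the critical points and satisfies $P(M)\subset M$. Douady and Hubbard [DH1] joined the points of $M$ by a canonical tree inside the filled Julia set. Together with its vertex dynamics, local degrees and angles, this tree is denoted by $\mathbf H_{P,M}$. They showed that such data distinguish polynomials. Lavaurs [L] obtained partial results on which trees occur, and Poirier gave the complete answer in the following terms.

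**Definition.** An *abstract Hubbard tree* $\mathbf H$ is a finite tree $T$, with vertex set $V$, carrying three kinds of data.

(a) A map $\tau:V\to V$ which takes different values at the two ends of each edge. We extend it to $T$ by sending each edge homeomorphically onto the arc between the images of its ends.

(b) Integers $\delta(v)\ge1$, with $d=1+\sum_{v\in V}(\delta(v)-1)\ge2$. A cycle of $\tau$ is *critical* if $\delta>1$ at one of its points. Vertices whose orbits reach a critical cycle are *Fatou vertices*, and the others are *Julia vertices*.

(c) Angles. The edges at $v$ are placed at distinct rational points of a circle $\Theta_v=\mathbf R/\mathbf Z$, and only the differences between these points matter. The action of $\tau$ on germs of edges must extend to a map $\tau_v:\Theta_v\to\Theta_{\tau(v)}$ of the form $\theta\mapsto\delta(v)\theta+c$. At a periodic Julia vertex the edges must be equally spaced.

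The tree is *expanding* if, whenever two Julia vertices are adjacent, some iterate of $\tau$ takes them more than one edge apart. A polynomial $P$ *realizes* $\mathbf H$ if, for some $M$, there is an isomorphism of trees $\mathbf H\to\mathbf H_{P,M}$ respecting all three kinds of data.

**Theorem A** (Poirier). *An abstract Hubbard tree is realized by a PCF polynomial if and only if it is expanding. The polynomial is then unique up to affine conjugation.*

A tree with one vertex is realized by $z^d$ and its conjugates only. From now on $|V|\ge2$.

The proof follows a single family of arcs. We extend $\tau$ to a branched covering $f$ of the plane, and draw a *frame*: one arc across each edge, and one arc from each corner to infinity. Expansion makes the preimage of a frame contain a frame together with spare arcs, and the spare arcs meet every curve that surrounds two vertices. This keeps the vertices apart under Thurston's iteration, and so produces a polynomial. For that polynomial, the preimages of the frame meet the Hubbard tree in smaller and smaller sets, which identifies the tree. We never have to construct external arguments, supporting rays or canonical extensions.

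Chapter I recalls the trees of polynomials and shows that they are expanding. Chapter II constructs $f$ and proves the combinatorial inequality on which existence depends. Chapter III produces the polynomial, identifies its tree and proves uniqueness.

Several ingredients come from earlier work.

- The inverse tree of §II.1 is Poirier's [P2, Proposition III.2.5]. The passage from a tree to a branched covering, followed by an appeal to Thurston's theorem, is outlined by Pilgrim [Pi, §6]. That a topological polynomial is determined by its action on a tree is the Alexander method of [BLMW].
- Counting intersections with lifted arcs is a standard way to exclude obstructions; see [BFH] and [PT]. Park [Pa] uses the dual skeleton of a subdivision rule for this purpose.
- Sections III.1 and III.2 follow the strategy of [DH2], with polynomials normalized in the spirit of the spider algorithm [HS]. The count of zeros at infinity in Lemma III.1.2 is also known; compare [vS].

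What is offered as new is the resulting direct proof, in particular the use of one frame both to prevent collisions and to recover the tree with its angles.

# Chapter I. Trees of Polynomials.

Throughout this chapter $P$ is a PCF polynomial, with Julia set $J$ and filled Julia set $K$. Section 1 recalls the definition of $\mathbf H_{P,M}$ and expresses its angles by counting. Section 2 proves the easy implication of Theorem A.

## 1. Regulated Trees.

**1.1 Background.** The following facts, due to Douady and Hubbard [DH1], underlie the definition of $\mathbf H_{P,M}$.

The set $K$ is connected and locally connected. Each bounded Fatou component $U$ is a Jordan domain with a coordinate $\zeta:\overline U\to\overline{\mathbf D}$, conformal in $U$. In these coordinates $P$ maps one component to the next by a power of $\zeta$, up to rotation. The point $\zeta=0$ is the *center* of $U$, and the radii are its *internal rays*. The centers are the points whose orbits reach a critical cycle.

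An arc in $K$ is *regulated* if its intersection with each $\overline U$ lies in at most two closed internal rays. Any two points $a,b\in K$ are joined by a unique regulated arc $[a,b]$, and its subarcs are regulated. For a finite set $M\subset K$, the union $[M]$ of the regulated arcs between its points is a finite tree.

A regulated arc with no critical point in its interior is mapped homeomorphically onto a regulated arc. If $M$ is invariant and contains the critical points, then
$$P([M])\subset[M],\qquad P^{-1}([M])=[P^{-1}(M)].$$

A *direction* at $v$ is a germ of a regulated arc starting at $v$. At a center, the directions are the internal rays, and angles are measured in the coordinate $\zeta$. At a point $v\in J$ there are finitely many directions, one in each component of $K-\{v\}$, and they are declared to be equally spaced in their cyclic order. In both cases $P$ multiplies angles by its local degree.

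The tree $\mathbf H_{P,M}$ is $[M]$, with the points of $M$ and the branch points as vertices, and with the dynamics, degrees and angles supplied by $P$.

**1.2 Definition.** A *corner* of a planar tree at a vertex is the sector between two consecutive edges. If the tree has angles, each corner has an angle in $(0,1]$. At an end of the tree there is one corner, of angle $1$.

**1.3 Lemma.** *Let $\kappa$ be a corner of $H=[M]$ at a vertex $v$ of $\mathbf H_{P,M}$. Among the corners of $P^{-n}(H)$ at $v$, the proportion lying in $\kappa$ tends to the angle of $\kappa$.*

**Proof.** If $v$ is a center, the set of directions of $P^{-n}(H)$ at $v$ is invariant under rotation by $1/\deg_vP^n$. These degrees tend to infinity, so the directions become equidistributed.

Let $v\in J$. It suffices to show that $P^{-n}(H)$ uses every direction at $v$ when $n$ is large. A component $C$ of $K-\{v\}$ is relatively open in $K$. It meets $J$, since it contains $\overline U-\{v\}$ whenever it meets a Fatou component $U$. As $M$ has at least two points, the increasing sets $P^{-n}(M)\subset K$ accumulate at every point of $J$. So $C$ meets $P^{-n}(M)$ for large $n$, and then $[P^{-n}(M)]$ leaves $v$ in the direction of $C$. $\#$

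## 2. Shrinking.

The next lemma is the usual consequence of subhyperbolicity.

**2.1 Lemma.** *Let $\beta\subset\mathbf C$ be a compact arc which avoids the critical cycles. The diameters of its lifts under $P^n$ tend uniformly to zero.*

**Proof.** The complement of the critical cycles in $\mathbf C$ carries an orbifold metric, inducing the usual topology, which $P$ expands uniformly on compact sets [M, §19]. Since the critical cycles and infinity are attracting, all preimages of a small neighborhood of $\beta$ lie in one such compact set. Let $\lambda>1$ be an expansion factor there.

Cut $\beta$ into finitely many pieces, each inside a small ball which contains no postcritical point except possibly its center. Each component of the $n$-th preimage of such a ball of radius $r$ contains just one preimage of the center. Its diameter is therefore at most $2r\lambda^{-n}$. $\#$

**2.2 Proposition.** *The tree $\mathbf H_{P,M}$ is expanding.*

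**Proof.** Otherwise there is an edge $e$ with Julia ends which every $P^n$ maps homeomorphically onto a single edge with Julia ends. There are finitely many such edges, and they avoid the critical cycles. Lemma 2.1 then gives $\operatorname{diam}e=0$, which is absurd. $\#$

# Chapter II. Abstract Hubbard Trees.

This chapter is purely topological. In Section 1 we extend $\tau$ to the plane. In Section 2 we introduce frames and prove Proposition 2.2, the only step of the existence proof in which expansion enters.

## 1. Inverse Trees.

**1.1 Proposition.** *There are an embedding $T\subset\mathbf R^2$ and a branched covering $f:\mathbf R^2\to\mathbf R^2$ of degree $d$ with the following properties.*

(a) *The map $f$ extends $\tau$, has local degree $\delta(v)$ at each $v\in V$, and has no other critical points.*

(b) *The edges of $f^{-1}(T)$ at $v\in V$ correspond, in cyclic order, to the points of $\Theta_v$ which $\tau_v$ sends to edges. The edges of $T$ keep their places.*

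**Proof.** Subdivide $T$ at the points of $\tau^{-1}(V)$. At a new vertex $x$, put $\delta(x)=1$ and $\Theta_x=\Theta_{\tau(x)}$, let $\tau_x$ be the identity, and place the two edges at the positions of their images.

Now take any $x\in\tau^{-1}(V)$, and any unoccupied $\theta\in\Theta_x$ such that $\tau_x(\theta)$ is an edge $e$. Attach at $x$, in position $\theta$, a copy of the branch of $T$ that leaves $\tau(x)$ along $e$, keeping the cyclic orders in that branch. Doing this for all $x$ and $\theta$ gives a tree $T_1\supset T$. Embed it in the plane according to its cyclic orders. Extend $\tau$ to $T_1\to T$ by sending each copy to its original.

This map sends edges to edges. At every vertex it wraps the incident edges, in cyclic order, around those at the image vertex: $\delta(v)$ times at $v\in V$, and once elsewhere. Cutting the sphere along either tree gives a closed disk centered at $\infty$, and the map induces an orientation preserving covering between the two boundary circles. Extend this covering radially. The result is a branched covering $f$ with $f^{-1}(T)=T_1$ which satisfies (a) and (b). Its degree is $d$ by the Riemann–Hurwitz formula. $\#$

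**1.2 Notation.** Put $T_n=f^{-n}(T)$, with vertex set $V_n=f^{-n}(V)$. Both sequences increase. Each $T_n$ is a tree, because all critical values of $f^n$ lie in $T$. The map $f^n$ sends edges and corners of $T_n$ to edges and corners of $T$. A vertex of $T_n$ has the same type, Fatou or Julia, as its image.

**1.3 Lemma.** *Let $\kappa$ be a corner of $T_m$ at $v$. Among the corners of $T_n$ at $v$, the proportion lying in $\kappa$ has a positive limit as $n\to\infty$. If $m=0$, the limit is the angle of $\kappa$.*

**Proof.** Applying $f^m$ reduces the statement to $m=0$. By 1.1(b) and induction, the edges of $T_n$ at $v$ correspond, in cyclic order, to the points of $\Theta_v$ which are sent to edges by
$$\tau_{\tau^{n-1}(v)}\circ\dots\circ\tau_v:\ \theta\mapsto(\deg_vf^n)\,\theta+c.$$
If $v$ is a Fatou vertex, then $\deg_vf^n\to\infty$, and these points become equidistributed. If $v$ is a Julia vertex, they are equally spaced as soon as $\tau^n(v)$ is periodic. $\#$

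## 2. Frames.

**2.1 Definition.** A *crosscut* of an edge is a properly embedded line which meets the tree only once, crossing that edge at an interior point. A *leg* in a corner is a proper arc which leaves the vertex through that corner and goes to infinity without meeting the tree again.

A *frame* consists of one crosscut for each edge and one leg for each corner, all disjoint except that legs at the same vertex share their initial point. Frames exist: use radii of the disk obtained by cutting the sphere along the tree. If $A$ is a frame for $T$, then $f^{-n}(A)$ is a frame for $T_n$.

For a Jordan curve $\gamma\subset\mathbf R^2-V$, put
$$I(\gamma)=\min|\gamma'\cap A|,$$
where $A$ runs over all frames for $T$, and $\gamma'$ over all curves isotopic to $\gamma$ in $\mathbf R^2-V$. This number is finite and depends only on the isotopy class of $\gamma$.

**2.2 Proposition.** *If $\mathbf H$ is expanding, then $F=f^p$ has the following property for all large $p$. Let $\gamma\subset\mathbf R^2-V_p$ be a Jordan curve which surrounds at least two points of $V$ and on which $F$ is injective. Then*
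$$I(F(\gamma))>I(\gamma).$$

**Proof.** For large $p$, every edge of $T$ with two Julia ends contains at least two edges of $T_p$. Indeed, an edge of $T$ which remains an edge of every $T_n$ is mapped onto a single edge by every iterate, and expansion excludes this. Also, by Lemma 1.3, every corner of $T$ at a Fatou vertex contains at least two corners of $T_p$ for large $p$.

Choose a frame $A$ and a curve isotopic to $F(\gamma)$ which together attain $I(F(\gamma))$. Lifting the isotopy gives a curve $\gamma'$, isotopic to $\gamma$ in $\mathbf R^2-V_p$, with
$$|\gamma'\cap F^{-1}(A)|=I(F(\gamma)).$$
By the choice of $p$, the frame $F^{-1}(A)$ for $T_p$ contains a frame $A'$ for $T$, together with some *spare* arcs. These include a second crosscut for each edge with two Julia ends, and a second leg for each corner at a Fatou vertex. Since $|\gamma'\cap A'|\ge I(\gamma)$, it suffices to show that $\gamma'$ meets a spare arc.

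Suppose it does not. The spare arcs are connected and unbounded, so they all lie outside $\gamma'$. In particular all Fatou vertices lie outside, and $\gamma'$ surrounds two Julia vertices $u,v\in V$. If the arc of $T$ from $u$ to $v$ passes through a Fatou vertex, then two spare legs at that vertex, one on each side of the arc, form a line separating $u$ from $v$. If it does not, a spare crosscut of any of its edges separates them. Either conclusion is impossible, since the inside of $\gamma'$ is connected. $\#$

# Chapter III. Realization.

In Section 1 we set up Thurston's iteration for $f$. In Section 2 we show that it has a unique fixed point when $\mathbf H$ is expanding. In Section 3 we show that a fixed point gives a realization of $\mathbf H$, and in Section 4 that every realization arises in this way. Section 5 collects the results.

## 1. The Pullback Map.

**1.1 Definition.** Let $X$ be the Teichmüller space of the plane marked at $V$ (see Appendix A). Its points are classes $[h]$ of orientation preserving homeomorphisms $h:\mathbf R^2\to\mathbf C$. Pull back the complex structure by $h\circ f$ and uniformize. This gives a homeomorphism $h'$ and a polynomial $P$ with
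$$P\circ h'=h\circ f.$$
The map $h'$ is unique up to composition with an affine map. Isotopies relative to $V$ lift under $f$, so $\sigma[h]=[h']$ defines a map $\sigma:X\to X$. The same construction applied to $f^p$ gives $\sigma^p$.

**1.2 Lemma.** *If $d^p\ge|V|$ and $x\ne y$, then $\operatorname{dist}(\sigma^px,\sigma^py)<\operatorname{dist}(x,y)$.*

**Proof.** Let $x=[h]$, and write $Q\circ h'=h\circ f^p$, where $Q$ is a polynomial of degree $D=d^p$. By A.1, the extremal map from $x$ to $y$ has Beltrami coefficient $k\bar q/|q|$, with $q=O(z^{-3})$ at infinity. It lifts to a map from $\sigma^px$ to $\sigma^py$ with coefficient $k\bar q_1/|q_1|$, where
$$q_1=(q\circ Q)\,(Q')^2=O(z^{-D-2}).$$
The lift has the same dilatation, so the distance does not increase.

If the distance were unchanged, the lift would be extremal. By A.1, $q_1$ would then have the same argument as a nonzero rational function with at most $|V|$ poles, all simple. It would therefore be a constant multiple of that function. But such a function cannot decay faster than $z^{-|V|}$, whereas $D+2>|V|$. $\#$

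## 2. The Fixed Point.

In this section $\mathbf H$ is expanding. Fix $p$ so large that Proposition II.2.2 and Lemma 1.2 both apply, and put $F=f^p$, $D=d^p$ and $\rho=\sigma^p$.

**2.1 Normalization.** Let $\Delta=\{|z|\le4\}$, and choose $h_0$ with $h_0(V)\subset\Delta$. Define $h_n$ inductively by
$$P_n\circ h_{n+1}=h_n\circ F,$$
using the affine freedom to make each $P_n$ monic and centered. The points $x_n=[h_n]$ form an orbit of $\rho$, so $\operatorname{dist}(x_n,x_{n+1})$ does not increase with $n$.

We claim that $h_n(V)\subset\Delta$ and $P_n^{-1}(\Delta)\subset\Delta$ for all $n$. If $h_n(V)\subset\Delta$, then the critical values of $P_n$ lie in $\Delta$. Hence $P_n^{1/D}$ maps $\mathbf C-P_n^{-1}(\Delta)$ conformally onto $\{|w|>4^{1/D}\}$, with inverse $w+O(1/w)$. By A.4,
$$h_{n+1}(V)\subset P_n^{-1}(\Delta)\subset\{|z|\le2\cdot4^{1/D}\}\subset\Delta.$$

Let $m_n$ be the least distance between two points of $h_n(V)$.

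**2.2 Proposition.** *The numbers $m_n$ are bounded away from zero.*

**Proof.** Suppose not. Then there are arbitrarily large $N$ with $m_N\le m_n$ for all $n\le N$, and $m_N\to0$ along these $N$. Put $k=|V|$ and $Q=P_{N-k}\circ\dots\circ P_{N-1}$, so that
$$Q\circ h_N=h_{N-k}\circ F^k.$$
Choose $a,b\in h_N(V)$ with $|a-b|=m_N$.

*Step 1: $Q$ is injective on a disk of definite size around $a$ and $b$.* The open disk of radius $m_{N-k}$ about $Q(a)$ contains no point of $h_{N-k}(V)$ except its center. In particular it contains no other critical value of $Q$. So each component of its preimage contains exactly one point of $Q^{-1}(h_{N-k}(V))$, and the component containing $a$ does not contain $b$.

The image of the straight segment from $a$ to $b$ therefore has length at least $m_{N-k}\ge|a-b|$. Hence $|Q'(z_0)|\ge1$ at some point $z_0$ of this segment.

Now $Q$ is monic of degree $D^k$, with all critical points in $\Delta$. So $|Q''|\le C$ on $\{|z|\le5\}$, where $C\ge1$ is independent of $N$. On the disk $B$ of radius $1/C$ about $z_0$ we get $\operatorname{Re}\big(Q'/Q'(z_0)\big)>0$. Since $B$ is convex, $Q$ is injective on $B$.

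*Step 2: there are $k+1$ different curves.* The set $h_N(F^{-k}(V))$ has at most $D^k|V|$ points. The annulus $\{m_N<|z-z_0|<1/C\}$ thus contains a concentric annulus $R$ which avoids this set, and whose modulus tends to infinity with $N$. Its core circle surrounds $a$ and $b$.

Let $\gamma_0$ be the preimage of this circle under $h_N$, and put $\gamma_j=F^j(\gamma_0)$ for $j\le k$. By Step 1, $F^k$ is injective on the closed disk bounded by $\gamma_0$. Hence every $\gamma_j$ is a Jordan curve in $\mathbf R^2-V$ surrounding at least two points of $V$. For $j<k$, the curve $\gamma_j$ avoids $F^{-1}(V)$, and $F$ is injective on it. Proposition II.2.2 gives
$$I(\gamma_0)<I(\gamma_1)<\dots<I(\gamma_k),$$
so no two of these curves are isotopic.

*Step 3: there is no room for them.* The curve $h_{N-j}(\gamma_j)$ is the core of a conformal copy of $R$ in $\mathbf C-h_{N-j}(V)$. Moreover
$$\operatorname{dist}(x_{N-j},x_N)\le k\operatorname{dist}(x_0,x_1).$$
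So in the single surface $\mathbf C-h_N(V)$, each $h_N(\gamma_j)$ is isotopic to the core of an annulus whose modulus tends to infinity with $N$. By A.3, for large $N$ any two of the $\gamma_j$ can be made disjoint by an isotopy.

The subsets of $V$ which they surround are then pairwise nested or disjoint. These subsets are distinct, because disjoint curves surrounding the same nonempty subset are isotopic. But a nested-or-disjoint family of subsets of $V$, each with at least two points, has at most $|V|-1$ members. We have found $|V|+1$. $\#$

**2.3 Proposition.** *The map $\sigma$ has exactly one fixed point.*

**Proof.** By 2.1 and 2.2, a subsequence of the maps $h_n|_V$ converges to an injection $V\to\mathbf C$. By A.2 there are points $y_i$, all in one orbit of the pure mapping class group $G$, such that $\operatorname{dist}(x_{n_i},y_i)\to0$. Let $s=\lim\operatorname{dist}(x_n,x_{n+1})$. Since $\rho$ does not increase distances,
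$$\operatorname{dist}(y_i,\rho y_i)\to s,\qquad\operatorname{dist}(\rho y_i,\rho^2y_i)\to s.$$

A finitely punctured plane has only finitely many coverings of a given degree. So, up to affine precomposition, only finitely many polynomials of degree $D$ or $D^2$ have their critical values in a given finite set. It follows that all the points $y_i,\rho y_i,\rho^2y_i$ lie in finitely many $G$-orbits.

By A.2, the distances between points of these orbits take only finitely many values in any bounded interval. Both displayed distances therefore equal $s$ for large $i$, and Lemma 1.2 forces $\rho y_i=y_i$.

The same lemma shows that $\rho$ has no other fixed point. As $\sigma y_i$ is fixed by $\rho$, it equals $y_i$. Finally, every fixed point of $\sigma$ is fixed by $\rho$. $\#$

## 3. From a Fixed Point to the Tree.

We now show that a fixed point of $\sigma$ yields a polynomial realizing $\mathbf H$. The letters $h_n$ are given a new meaning in this section.

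**3.1 The polynomial.** A fixed point $[h_0]$ gives a polynomial $P$ and a homeomorphism $h_1$, isotopic to $h_0$ relative to $V$, with $P\circ h_1=h_0\circ f$. Repeated lifting of the isotopy gives homeomorphisms $h_n$ such that
$$P\circ h_{n+1}=h_n\circ f,\qquad h_{n+1}=h_n\ \text{on }V_n.$$
We identify $V_m$ with its image under any $h_n$, $n\ge m$. Then $P$ acts on $V$ as $\tau$, with local degrees $\delta$, and has no other critical points. Thus $P$ is PCF, and $V_m=P^{-m}(V)$. Put
$$H_m=[V_m]=P^{-m}(H_0).$$

Fix a frame $A$ for $T$. After an isotopy of $h_0$ relative to $V$, we may assume that $h_0$ sends the beginning of each leg at a Fatou vertex into an internal ray. This replaces the $h_n$ by the corresponding lifts and leaves $P$ unchanged.

**3.2 Lemma.** *Let $\kappa$ be a corner of $T_m$ at $v$, and let $\varepsilon>0$. For every large $n$, the frame $f^{-n}(A)$ has a leg $L$ in $\kappa$ such that $h_n(L)$ meets $H_m$ only within distance $\varepsilon$ of $v$.*

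**Proof.** Cut the $h_0$-image of each leg of $A$ into three consecutive parts:

- an initial segment of an internal ray, omitted at a Julia vertex;
- a compact arc $\beta$ which avoids the critical cycles;
- a tail which is disjoint from $K$.

For each leg $L$ of $f^{-n}(A)$, the arc $h_n(L)$ is a lift of one of these images under $P^n$. The lifted tail misses $K$. The lift of $\beta$ has diameter tending uniformly to zero, by Lemma I.2.1. If $v$ is a Julia vertex, any leg in $\kappa$ therefore works.

Suppose that $v$ is the center of a Fatou component $U$, and put $D_n=\deg_vf^n$. Choose one leg of $A$ at $f^n(v)$, and consider its $D_n$ lifts at $v$. They occur at regular intervals among the corners of $T_n$ at $v$. By Lemma II.1.3, at least $cD_n$ of them lie in $\kappa$ for large $n$, where $c>0$ is independent of $n$. Their images under $h_n$ start along $D_n$ equally spaced internal rays of $U$, and follow these rays out to a radius tending to $1$.

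The set $H_m\cap\overline U$ lies in finitely many closed internal rays. So there is an $\eta>0$ such that, for every large $n$, one of the lifts in $\kappa$ starts at an angle at least $\eta$ away from all these rays. Its radial part meets $H_m$ only at $v$. That part ends in the set of points of $\overline U$ with $|\zeta|\ge1/2$ and with argument at least $\eta$ away from those rays. This set is compact, independent of $n$, and disjoint from $H_m$. The short lift of $\beta$ which follows the radial part therefore misses $H_m$ for large $n$. $\#$

**3.3 Proposition.** *For every $m$, the identity of $V_m$ extends to a homeomorphism $T_m\to H_m$ which preserves the cyclic order at each vertex.*

**Proof.** Let $a$ and $c$ be different neighbors of a vertex $b$ of $T_m$. By Lemma 3.2, choose two legs at $b$, one on each side of the path $abc$, using the same $n$. Their union is a line separating $a$ from $c$, and so is its image under $h_n$. The regulated arc $[a,c]\subset H_m$ must meet that image, and hence passes within $\varepsilon$ of $b$. As $\varepsilon$ is arbitrary, $b\in[a,c]$. Therefore
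$$[a,b]\cap[b,c]=\{b\}.$$

Send each edge of $T_m$ homeomorphically onto the regulated arc with the same ends. We have just shown that this map $T_m\to H_m$ is locally injective. A locally injective map between trees is injective. Its image is connected and contains $V_m$, so it is all of $H_m$.

To compare cyclic orders, let $a_1,a_2,a_3$ be three neighbors of $b$, joined to it by edges $e_1,e_2,e_3$. By Lemma 3.2, choose legs $L_i$ at $a_i$ in one frame $f^{-n}(A)$, such that $h_n(L_i)$ misses $[b,a_j]$ for $j\ne i$. Follow $[b,a_i]$ from $b$ until it first meets $h_n(L_i)$, and then follow $h_n(L_i)$ to infinity. This gives three arcs from $b$ to infinity which meet only at $b$.

The arcs $h_n(e_i\cup L_i)$ form another such triple, with the same tails. For any such triple, the cyclic order at infinity determines the cyclic order at $b$. Since $h_n$ preserves orientation, the $e_i$ and the $[b,a_i]$ have the same cyclic order. $\#$

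**3.4 Corollary.** *The polynomial $P$ realizes $\mathbf H$, with $M=V$.*

**Proof.** Proposition 3.3 with $m=0$ identifies the two planar trees and their vertex sets. The dynamics and degrees agree by 3.1.

For every $n$, the homeomorphism $T_n\to H_n$ carries $T$ to $H_0$, since these are the subtrees spanned by $V$. So a corner of $T$ and the corresponding corner of $H_0$ contain the same proportion of the corners of $T_n$ and $H_n$, respectively, at their vertex. By Lemmas II.1.3 and I.1.3, they have the same angle. $\#$

## 4. From a Realization to a Fixed Point.

For uniqueness we need the converse of Corollary 3.4.

**4.1 Proposition.** *If $P$ realizes $\mathbf H$, there are orientation preserving homeomorphisms $h,h':\mathbf R^2\to\mathbf C$, isotopic relative to $V$, with $P\circ h'=h\circ f$.*

**Proof.** Let $H=[M]$ be the realizing tree. The isomorphism $T\to H$ preserves cyclic orders, so it extends to an orientation preserving homeomorphism $h$ of the plane. For each edge $e$ of $T$, the polynomial $P$ maps $h(e)$ homeomorphically onto $h(\tau(e))$. Define $h'$ on $e$ by
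$$h'=(P|_{h(e)})^{-1}\circ h\circ\tau.$$
Then $h'=h$ on $V$, and $h'(e)=h(e)$.

The tree $P^{-1}(H)$ is obtained from $H$ by exactly the attachments of II.1.1. At a vertex, the new branches leave in the prescribed positions because $P$ multiplies angles by the local degree. At any other preimage of a vertex they do so because $P$ is an orientation preserving local homeomorphism there. A new branch contains no critical point beyond its root, so it maps homeomorphically onto a branch of $H$.

Thus $h'$ extends to a homeomorphism $T_1\to P^{-1}(H)$ which preserves cyclic orders and satisfies $P\circ h'=h\circ f$. Outside these two trees, $h\circ f$ and $P$ are connected coverings of degree $d$ of the punctured disk $\mathbf C-H$. The identification along the boundary circles extends to an isomorphism of these coverings. This defines $h'$ on the whole plane.

Finally, $h^{-1}\circ h'$ preserves orientation, fixes $V$, and preserves every edge of $T$. After an isotopy relative to $V$ it fixes $T$ pointwise. Alexander's trick, in the disk obtained by cutting the sphere along $T$, then shows that it is isotopic to the identity relative to $V$. $\#$

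## 5. Proof of Theorem A.

A realizable tree is expanding by Proposition I.2.2. An expanding tree is realizable by Proposition 2.3 and Corollary 3.4.

Suppose that $P$ and $\tilde P$ both realize $\mathbf H$. Proposition 4.1 gives
$$P\circ h'=h\circ f,\qquad\tilde P\circ\tilde h'=\tilde h\circ f,$$
where $[h]$ and $[\tilde h]$ are fixed points of $\sigma$. These coincide by Proposition 2.3. After an affine conjugation of $\tilde P$, we may therefore assume that $\tilde h$ is isotopic to $h$ relative to $V$.

Lifting this isotopy gives a homeomorphism $g$, equal to $h'$ on $V$, with
$$P\circ g=\tilde h\circ f=\tilde P\circ\tilde h'.$$
The homeomorphism $g\circ(\tilde h')^{-1}$ is then holomorphic, hence affine. It fixes $h(V)$ pointwise, and $|V|\ge2$, so it is the identity. Thus $P=\tilde P$. $\#$

# Appendix A. Classical Facts.

The statements below involve no dynamics. The first three can be found in [H] and [FM], and the last in [Po, Chapter 1].

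Let $V\subset\mathbf R^2$ be finite, with $|V|\ge2$. Two orientation preserving homeomorphisms $\mathbf R^2\to\mathbf C$ define the same point of the Teichmüller space $X$ if they are isotopic relative to $V$, after composing one of them with an affine map. The distance from $[h]$ to $[g]$ is the logarithm of the least dilatation of a quasiconformal map isotopic to $g\circ h^{-1}$ relative to $h(V)$. A map of dilatation $\Lambda$ changes moduli of annuli by a factor of at most $\Lambda$.

**A.1 Teichmüller's theorem.** *If $[h]\ne[g]$, exactly one map attains the least dilatation. Its Beltrami coefficient is $k\bar q/|q|$, where $0<k<1$ and $q$ is a nonzero rational function. The poles of $q$ are simple and lie in $h(V)$, and $q=O(z^{-3})$ at infinity.*

**A.2 Moduli space.** *Closed balls in $X$ are compact. The group $G$ of isotopy classes of orientation preserving homeomorphisms of $\mathbf R^2$ fixing $V$ pointwise acts on $X$ isometrically and properly discontinuously. The map $[h]\mapsto h|_V$ identifies $X/G$ homeomorphically with the space of injections $V\to\mathbf C$ modulo affine maps.*

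**A.3 Collar lemma.** *There is an absolute constant $\mu_0$ such that, in a finitely punctured plane, the cores of any two annuli of modulus greater than $\mu_0$ are isotopic to disjoint curves.*

**A.4 Koebe's bound.** *If $w+O(1/w)$ is univalent on $\{|w|>r\}$, then every value it omits lies in $\{|z|\le2r\}$.*
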